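\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\FF}{\mathcal F}
\newcommand{\e}{\varepsilon}
\newcommand{\Lip}{\mathrm{Lip}_b(H)}
\newcommand{\TV}{{\rm TV}}

\begin{document}

\title[Stable noise and H\"older drift in infinite dimensions]
{Uniqueness and exponential ergodicity for evolution equations with stable noise and H\"older drift}
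\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider semilinear parabolic equations in a Hilbert space with a bounded $\eta$-H\"older drift and a cylindrical $\alpha$-stable noise, $0<\alpha<2$. Let $t^{-\theta}$ be the rate in the gradient estimate for the linear equation; $\theta$ may be arbitrarily large. If $\eta>1-1/\theta$, the solution is unique in law, satisfies a gradient estimate with the same rate, and converges to equilibrium exponentially fast in total variation. If also $\eta>1-\alpha/2$, which is the condition known from finite dimensions, there is a pathwise unique strong solution from every initial point. No structural condition is put on the drift. The threshold $1-1/\theta$ is exact: at this exponent we construct a drift for which uniqueness in law fails from every initial point and there are two stationary laws.
\end{abstract}

\maketitle
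\tableofcontents

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{eq}
dX_t=[AX_t+F(X_t)]\,dt+dZ_t,\qquad X_0=x,
\end{equation}
in an infinite-dimensional Hilbert space $H$. The operator $A$ has eigenvectors $e_k$ and eigenvalues $-\gamma_k$. The noise is $Z_t=\sum_k\beta_kz_k(t)e_k$, with independent symmetric $\alpha$-stable processes $z_k$. The map $F:H\to H$ is bounded and $\eta$-H\"older continuous. Without noise, such an equation may have many solutions and many equilibria. We ask how irregular $F$ can be if the noise is to single out one solution and one invariant measure.

Priola, Shirikyan, Xu and Zabczyk~\cite{PSXZ}, building on \cite{Pr,PZ,PXZ}, proved exponential mixing in total variation for \eqref{eq} in two situations. In $\R^n$, for $1<\alpha<2$, they allow H\"older drifts with $\eta>1-\alpha/2$. In infinite dimensions they require $F$ to be Lipschitz and
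\begin{equation}\label{low}
\beta_k\ge c_0\,\gamma_k^{1/\alpha-\theta}
\end{equation}
with some $\theta<1$. We treat H\"older drifts in infinite dimensions, for every $\alpha\in(0,2)$ and every finite $\theta$. Condition \eqref{low} becomes weaker as $\theta$ grows, so we may take $\theta\ge1/\alpha$. The results are the following.
\begin{itemize}
\item If $\eta>1-1/\theta$, then \eqref{eq} is well posed in law, strong Feller, irreducible, and exponentially mixing in total variation.
\item If $\eta>\max\{1-1/\theta,\,1-\alpha/2\}$, then \eqref{eq} has a pathwise unique strong solution, which is Lipschitz in $x$ in mean square. Thus for $\theta\le2/\alpha$ the finite-dimensional condition $\eta>1-\alpha/2$ is all that is needed.
\item Suppose that \eqref{low} can be reversed and that $\gamma_{k+1}/\gamma_k$ is bounded. If $\eta\le1-1/\theta$, then uniqueness in law and uniqueness of the stationary law both fail for some $F$.
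\end{itemize}

In finite dimensions, uniqueness for stable equations with irregular drift was first studied by Tanaka, Tsuchiya and Watanabe~\cite{TTW}, who showed that it can fail when $\eta<1-\alpha$. Pathwise uniqueness for $\eta>1-\alpha/2$ is due to Priola~\cite{Pr} for $\alpha\ge1$, and to Chen, Song and Zhang~\cite{CSZ} and Chen, Zhang and Zhao~\cite{CZZ} for $\alpha<1$. For uniqueness in law and Schauder estimates when $\eta>1-\alpha$, see \cite{Zhao,CMP}.

In Hilbert spaces most of the theory concerns Gaussian noise; see Da Prato and Flandoli~\cite{DF}, the paper~\cite{DFPR}, and the recent work~\cite{ABGS}. For stable noise, the closest results that we know of are the pathwise uniqueness theorems of Yang~\cite{Ya} and of Sun, Xie and Xie~\cite{SXX}. Their approach is to solve the Kolmogorov equation as a perturbation of the linear one. It needs the gradient bound of the linear semigroup to be integrable at $t=0$, which in our notation means $1/\alpha\le\theta<1$, and it needs further summability conditions on the coefficients.

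Three difficulties arise beyond that range. The bound $t^{-\theta}$ is no longer integrable. The finite-dimensional remedy, freezing the drift along a deterministic curve, makes an error governed by the norm of the noise, and this norm is in general much larger than the scale $t^\theta$ on which the noise smooths. Finally, a pure jump noise does not allow the drift to be removed by Girsanov's theorem.

We use neither a Kolmogorov equation nor Zvonkin's transformation. To compare two initial points, we shift one jump in each mode, at a stopping time. The two trajectories then merge without ever moving further apart than they were at the start, so the norm of the noise does not enter. Applied to second differences, this comparison gives gradient estimates for the nonlinear semigroup, with a better rate along low modes. Pathwise uniqueness is deduced from these first-order estimates and the Markov property alone.

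Several ingredients have precedents. Shifting a single jump was used for Ornstein--Uhlenbeck processes by Wang~\cite{Wa}, and conditioning on a subordinator by Zhang~\cite{Zh}. Controlling an equation with H\"older coefficients and paying for the control in total variation is the idea of the generalized couplings of Kulik and Scheutzow~\cite{KS}. Estimating higher differences over a time step adapted to the increment comes from Debussche and Romito~\cite{DR} and Debussche and Fournier~\cite{DeF}. The dyadic martingale decomposition in Section~\ref{s:path} is of the kind used by Maxwell and Woodroofe~\cite{MW} and in L\^e's stochastic sewing lemma~\cite{Le}. The counterexamples use error correction by majority, which goes back to von Neumann~\cite{vN}.

\smallskip
Section~\ref{s:main} contains the assumptions, the main theorems and an application to reaction--diffusion systems. The gradient estimates are derived in Section~\ref{s:grad}. Uniqueness in law, pathwise uniqueness and mixing are proved in Sections~\ref{s:weak}, \ref{s:path} and~\ref{s:mix}. The counterexamples are constructed in Section~\ref{s:opt}.

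\section{Main results}\label{s:main}

\subsection{Notations and assumptions}
Let $H$ be a real Hilbert space with norm $|\cdot|$ and orthonormal basis $\{e_k\}_{k\ge1}$. We write $x_k=\langle x,e_k\rangle$, and $\pi_n$ for the projection onto the span of $e_1,\dots,e_n$. For a function $f$ on $H$ with values in $\R$ or in $H$, and $0<\eta\le1$, put
\[
\|f\|_0=\sup_x|f(x)|,\qquad [f]_\eta=\sup_{x\ne y}\frac{|f(x)-f(y)|}{|x-y|^\eta},\qquad \delta_vf(x)=f(x+v)-f(x).
\]
The spaces of bounded Borel and of bounded Lipschitz real functions are $B_b(H)$ and $\Lip$. For probability measures, $\|\mu_1-\mu_2\|_\TV=\sup_\Gamma|\mu_1(\Gamma)-\mu_2(\Gamma)|$. Let $z=(z_k)_{k\ge1}$ be a sequence of independent real L\'evy processes with $\E e^{i\lambda z_k(t)}=e^{-t|\lambda|^\alpha}$.

\begin{assumption}\label{ass}\
\begin{itemize}
\item[(A1)] $A$ is self-adjoint and $Ae_k=-\gamma_ke_k$, where $0<\gamma_1\le\gamma_2\le\cdots$ and $\gamma_k\to\infty$.
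\item[(A2)] $0<\alpha<2$ and $Z_t=\sum_k\beta_kz_k(t)e_k$, where $\beta_k>0$ and $\sum_k\beta_k^\alpha/\gamma_k<\infty$.
\item[(A3)] $\|F\|_0+[F]_\eta<\infty$ for some $\eta\in(0,1)$.
\item[(A4)] Inequality \eqref{low} holds for some $c_0>0$ and $\theta\in[1/\alpha,\infty)$.
\end{itemize}
\end{assumption}

\begin{remark}
The summability in (A2) is the condition for the linear equation to have an $H$-valued solution~\cite{PZ}. A bounded Lipschitz map satisfies (A3) for every $\eta<1$. Hence the infinite-dimensional hypotheses of~\cite{PSXZ} imply those of Theorems~\ref{t:weak}, \ref{t:path} and~\ref{t:mix} below.
\end{remark}

We set $|x|_\sigma=|(-A)^\sigma x|$, so that $|e^{tA}x|_\sigma\le t^{-\sigma}|x|$ for $0\le\sigma\le1$. The Ornstein--Uhlenbeck process is
\[
Z_A(t)=\sum_kZ_{A,k}(t)e_k,\qquad Z_{A,k}(t)=\beta_k\int_0^te^{-\gamma_k(t-s)}\,dz_k(s).
\]
The integrals are defined path by path through integration by parts, and we put $Z_A(t)=0$ where the series diverges. The variable $Z_{A,k}(t)$ has the law of $s_k(t)z_k(1)$, where
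\[
s_k(t)=\beta_k\Big(\frac{1-e^{-\alpha\gamma_kt}}{\alpha\gamma_k}\Big)^{1/\alpha}.
\]
By \cite[Section 4]{PZ} (see also \cite[Lemma 4.1]{PSXZ}), for each $t$ the series converges almost surely and
\begin{equation}\label{mom}
\E|Z_A(t)|^p\le C_{\alpha,p}\Big(\sum_ks_k(t)^\alpha\Big)^{p/\alpha},\qquad 0<p<\alpha.
\end{equation}
By (A2), the right-hand side is bounded in $t$ and tends to $0$ as $t\to0$. For $t>0$ the law of $Z_A(t)$ has full support in $H$, because its coordinates are independent and have full support in $\R$.

\begin{definition}
A \emph{solution} of \eqref{eq} consists of a filtered probability space, a copy of $z$ which is adapted and whose increments after any time $t$ are independent of $\FF_t$, and a progressively measurable $H$-valued process $X$ such that, for each $t\ge0$, almost surely
\begin{equation}\label{mild}
X_t=e^{tA}X_0+\int_0^te^{(t-s)A}F(X_s)\,ds+Z_A(t).
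\end{equation}
It is \emph{strong} if $X$ is adapted to the completed filtration of $z$, and \emph{stationary} if the law of $X_t$ does not depend on $t$. \emph{Uniqueness in law} means that the initial point determines the finite-dimensional distributions of $X$. \emph{Pathwise uniqueness} means that two solutions with the same filtered space, noise and initial point are modifications of each other.
\end{definition}

\subsection{Structural properties of solutions}

\begin{theorem}\label{t:weak}
Let Assumption~\ref{ass} hold with
\begin{equation}\label{W}
\eta>1-\frac1\theta .
\end{equation}
Then \eqref{eq} has a solution for every $x\in H$, and it is unique in law. There is a Markov semigroup $P_t$ such that every solution, with any initial law, satisfies
\begin{equation}\label{markov}
\E[f(X_t)\,|\,\FF_u]=P_{t-u}f(X_u),\qquad 0\le u\le t,\quad f\in B_b(H).
\end{equation}
The semigroup is irreducible, and
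\begin{equation}\label{SF}
|P_tf(x)-P_tf(y)|\le\frac{C\|f\|_0}{(t\wedge1)^\theta}\,|x-y|,\qquad x,y\in H,\quad t>0,\quad f\in B_b(H),
\end{equation}
where $C=C(\alpha,\theta,\eta,c_0,[F]_\eta)$.
\end{theorem}

\begin{theorem}\label{t:path}
Let Assumption~\ref{ass} hold with
\begin{equation}\label{S}
\eta>\max\Big\{1-\frac1\theta,\ 1-\frac\alpha2\Big\}.
\end{equation}
Then pathwise uniqueness holds, and \eqref{eq} has a strong solution $X^x$ for every $x\in H$. Moreover,
\begin{equation}\label{L2}
\E|X^x_t-X^y_t|^2\le Ce^{Ct}|x-y|^2,\qquad x,y\in H,\quad t\ge0,
\end{equation}
where $C=C(\alpha,\theta,\eta,c_0,\gamma_1,[F]_\eta)$.
\end{theorem}

\subsection{Ergodic results}
We write $P_t(x,\cdot)$ for the transition probabilities and $P_t^*$ for the action of the semigroup on measures.

\begin{theorem}\label{t:mix}
Under Assumption~\ref{ass} and \eqref{W}, the semigroup $P_t$ has exactly one invariant probability measure $\mu$. For each $p\in(0,\alpha)$ there are $C,c>0$ such that every probability measure $\nu$ on $H$ satisfies
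\[
\|P_t^*\nu-\mu\|_\TV\le Ce^{-ct}\Big(1+\int_H|x|^p\,\nu(dx)\Big),\qquad t\ge0 .
\]
\end{theorem}

\begin{example}
Let $D\subset\R^d$ be a bounded smooth domain, and let $f:\R^m\to\R^m$ be bounded and $\eta$-H\"older. Consider the system
\[
dX=[\Delta X+f(X)]\,dt+\sum_k\gamma_k^{-\delta}e_k\,dz_k(t),\qquad X|_{\partial D}=0,
\]
in $H=L^2(D;\R^m)$, where $(\gamma_k,e_k)$ are the Dirichlet eigenpairs of $-\Delta$ and $\delta\ge0$. By H\"older's inequality, $F(x)=f\circ x$ satisfies (A3). Condition (A4) holds with $\theta=\delta+1/\alpha$. Since $\gamma_k\asymp k^{2/d}$, condition (A2) reads $\alpha\delta>d/2-1$.

For such $\delta$, the system is well posed in law and exponentially mixing if $\eta>1-\alpha/(1+\alpha\delta)$. It is strongly well posed if also $\eta>1-\alpha/2$. When $d\le3$ we can choose $\alpha\delta\le1$, and all the conclusions then hold for every $\alpha\in(0,2)$ and $\eta>1-\alpha/2$. In any dimension, a suitable $\delta$ exists as soon as $\eta>\max\{1-\alpha/2,\,1-2\alpha/d\}$. The corresponding example in~\cite{PSXZ} requires $d\le3$ and a Lipschitz nonlinearity.
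\end{example}

\subsection{Optimality of the threshold}
For the converse we assume that $\theta$ is the true exponent of the noise and that the spectrum has no very large gaps:
\begin{equation}\label{reg}
\sup_k\beta_k\gamma_k^{\theta-1/\alpha}<\infty,\qquad q_0:=\sup_k\gamma_{k+1}/\gamma_k<\infty .
\end{equation}
Both conditions hold in the example above.

\begin{theorem}\label{t:opt}
Assume {\rm(A1), (A2), (A4)} and \eqref{reg}.
\begin{itemize}
\item[(i)] If $0<\eta\le1-1/\theta$, there is a bounded $\eta$-H\"older map $F$ with the following properties. From every $x\in H$ there start two strong solutions of \eqref{eq} whose laws differ at every time $t>0$. There are also two stationary solutions with different one-time laws.
\item[(ii)] If $0<\eta<1-1/\theta$, there is a bounded $\eta$-H\"older map $F$ for which \eqref{eq} has a pathwise unique strong solution from every point, but $\|P_t(x^+,\cdot)-P_t(x^-,\cdot)\|_\TV=1$ for some $x^\pm\in H$ and all $t\ge0$.
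\end{itemize}
\end{theorem}

Theorems~\ref{t:weak}, \ref{t:path}, \ref{t:mix} and~\ref{t:opt}(i) combine into an exact criterion.

\begin{corollary}
Assume {\rm(A1), (A2), (A4)} and \eqref{reg}, and let $0<\eta<1$. The following are equivalent:
\begin{itemize}
\item[(a)] $\eta>1-1/\theta$;
\item[(b)] uniqueness in law holds for every bounded $\eta$-H\"older drift;
\item[(c)] for every such drift, all stationary solutions have the same one-time law.
\end{itemize}
If $\eta>1-\alpha/2$, they are also equivalent to pathwise uniqueness for every such drift.
\end{corollary}

The optimality asserted here concerns the exponent $1-1/\theta$ in the class of all H\"older maps on $H$; the drifts in Theorem~\ref{t:opt} are not composition operators. The exponent $1-\alpha/2$ is the one in the finite-dimensional theorems of \cite{Pr,CZZ}, and we do not examine its optimality.

\section{Gradient estimates}\label{s:grad}

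Throughout this section Assumption~\ref{ass} and \eqref{W} hold, so that
\[
\kappa:=\theta(1-\eta)<1 .
\]
We fix $M\ge[F]_\eta$ and suppose \emph{in addition} that $F$ is Lipschitz. The constants $C$, $C_1$, $T_0$ depend only on $\alpha,\theta,\eta,c_0,M$, and never on $[F]_1$.

Equation \eqref{mild} is then solved path by path by Picard iteration. The solutions $X^x$ form a Markov family with semigroup $P_t$, and $|X_t^x-X_t^y|\le e^{[F]_1t}|x-y|$. Put
\[
\Theta(t)=\sup\{[P_sf]_1:\ 0\le s\le t,\ f\in\Lip,\ [f]_1\le1\}.
\]
This function is nondecreasing, $\Theta(0)=1$, and $\Theta(t+s)\le e^{[F]_1s}\Theta(t)$. In particular, it is finite and continuous.

\subsection{Comparison of two initial points}

\begin{lemma}\label{l:pert}
Let $g$ be a bounded progressively measurable $H$-valued process, and let $Y$ be a solution of \eqref{mild} with $F(Y_s)$ replaced by $F(Y_s)+g_s$. Then, for $f\in\Lip$ and $0\le u\le t$,
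\[
\E\big|\E[f(Y_t)\,|\,\FF_u]-P_{t-u}f(Y_u)\big|\le\Theta(t)\,[f]_1\int_u^t\E|g_s|\,ds .
\]
\end{lemma}

\begin{proof}
Take a partition $u=t_0<\dots<t_n=t$ of mesh $\Delta$, and put $f_i=P_{t-t_i}f$. Let $Y^i$ solve the unperturbed equation, with the same noise, starting from $Y_{t_i}$ at time $t_i$. Then $\E[f_{i+1}(Y^i_{t_{i+1}})\,|\,\FF_{t_i}]=f_i(Y_{t_i})$, and Gronwall's lemma gives
\[
|Y_{t_{i+1}}-Y^i_{t_{i+1}}|\le e^{[F]_1\Delta}\int_{t_i}^{t_{i+1}}|g_s|\,ds .
\]
Therefore
\[
\E\big|\E[f_{i+1}(Y_{t_{i+1}})-f_i(Y_{t_i})\,|\,\FF_u]\big|\le\Theta(t)[f]_1e^{[F]_1\Delta}\int_{t_i}^{t_{i+1}}\E|g_s|\,ds .
\]
Sum over $i$ and let $\Delta\to0$.
\end{proof}

The cost of absorbing a displacement $v$ into the noise within time $h$ will be measured by
\[
N_h(v)=h^{-1/\alpha}\Big(\sum_k\beta_k^{-2}e^{-\gamma_kh}v_k^2\Big)^{1/2}.
\]
For $1/\alpha\le\vartheta\le\theta$, the function $r^{\vartheta-1/\alpha}e^{-r/2}$ is bounded on $\R_+$, uniformly in $\vartheta$. Hence (A4) gives
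\begin{equation}\label{cost}
N_h(v)\le Ch^{-\vartheta}|v|_{\theta-\vartheta},\qquad 1/\alpha\le\vartheta\le\theta .
\end{equation}
In particular, $N_h(v)\le Ch^{-\theta}|v|$.

\begin{lemma}\label{l:shift}
For $h>0$, $v\in H$ and $f\in\Lip$,
\begin{align}
\|\delta_vP_hf-P_h\delta_{e^{hA}v}f\|_0&\le M\Theta(h)\,h|v|^\eta[f]_1,\label{comm}\\
\|\delta_vP_hf\|_0&\le CN_h(v)\|f\|_0+M\Theta(h)\,h|v|^\eta[f]_1.\label{shift}
\end{align}
\end{lemma}

\begin{proof}
The process $Y_s=X^x_s+e^{sA}v$ starts at $x+v$ and solves the perturbed equation with $g_s=F(X_s^x)-F(Y_s)$. Since $|g_s|\le M|v|^\eta$, Lemma~\ref{l:pert} bounds $|\E f(X^x_h+e^{hA}v)-P_hf(x+v)|$ by the right-hand side of \eqref{comm}. This proves \eqref{comm}. The proof of \eqref{shift} has three steps.

\smallskip
\emph{Step 1. Choice of the jumps.} We realize the noise as $z_k(t)=W_k(S_k(t))$. Here the $W_k$ are standard Brownian motions, the $S_k$ are subordinators with $\E e^{-\lambda S_k(t)}=e^{-t(2\lambda)^{\alpha/2}}$, and all these processes are independent. The pair $(S,z)$ is a L\'evy process; let $(\FF_t)$ be its completed natural filtration.

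The L\'evy measure of $S_k$ gives mass $c_\alpha r^{-\alpha/2}$ to $[r,\infty)$. Put $K=1+2/\alpha$, choose $\e_0$ with $c_\alpha\e_0^{-\alpha/2}=K$, and let
\[
\tau_k=\inf\{s\in(h/2,h):\ S_k(s)-S_k(s-)\ge\e_0(h-s)^{2/\alpha}\}.
\]
The times in this set form a Poisson process with intensity $K/(h-s)$. So almost surely the infimum is attained and $\tau_k<h$. Moreover, $\PP(\tau_k>s)=(2(h-s)/h)^K$ for $h/2\le s<h$. Let $I_k=(S_k(\tau_k-),S_k(\tau_k)]$, and let $\ell_k$ be the length of $I_k$. Since $K>2/\alpha$,
\begin{equation}\label{ell}
\E\,\ell_k^{-1}\le\e_0^{-1}\,\E(h-\tau_k)^{-2/\alpha}\le Ch^{-2/\alpha}.
\end{equation}

\emph{Step 2. Change of measure.} Put
\[
b_k=\beta_k^{-1}e^{-\gamma_k\tau_k}v_k,\qquad \widetilde W_k(u)=W_k(u)+\frac{b_k}{\ell_k}\int_0^u1_{I_k}(r)\,dr,
\]
so that
\[
\tilde z_k(t):=\widetilde W_k(S_k(t))=z_k(t)+b_k1_{\{t\ge\tau_k\}}.
\]
Conditionally on $S$, the sequence $\widetilde W-W$ is a deterministic Cameron--Martin shift with squared norm $\Sigma=\sum_kb_k^2/\ell_k$. By \eqref{ell} and $\tau_k\ge h/2$, we have $\E\Sigma\le CN_h(v)^2<\infty$. Define a probability measure $\Q$, equivalent to $\PP$, by
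\[
\frac{d\Q}{d\PP}=\exp\Big(-\sum_k\frac{b_k}{\ell_k}\int_{I_k}dW_k-\frac\Sigma2\Big).
\]
By the Cameron--Martin theorem, applied conditionally on $S$, the law of $(S,\tilde z)$ under $\Q$ equals that of $(S,z)$ under $\PP$. The relative entropy of $\PP$ with respect to $\Q$ is $\E\Sigma/2$, so Pinsker's inequality gives
\begin{equation}\label{pinsker}
\|\PP-\Q\|_\TV\le CN_h(v).
\end{equation}
The difference $\tilde z-z$ is adapted to the filtration of $S$. Hence $(S,\tilde z)$ also generates $(\FF_t)$, and under $\Q$ the increments of $\tilde z$ after time $t$ are independent of $\FF_t$.

\smallskip
\emph{Step 3. Conclusion.} Let $\zeta_s=\sum_ke^{-\gamma_ks}v_k1_{\{s<\tau_k\}}e_k$. This process is adapted, $\zeta_0=v$, $\zeta_h=0$ and $|\zeta_s|\le|v|$. If $\widetilde Z_A$ is the Ornstein--Uhlenbeck process built from $\tilde z$, then $e^{sA}v+Z_A(s)=\zeta_s+\widetilde Z_A(s)$. Therefore $Y=X^{x+v}-\zeta$ satisfies $Y_h=X_h^{x+v}$ and
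\[
Y_s=e^{sA}x+\int_0^se^{(s-r)A}F(Y_r+\zeta_r)\,dr+\widetilde Z_A(s).
\]
Lemma~\ref{l:pert}, applied under $\Q$ with $g_r=F(Y_r+\zeta_r)-F(Y_r)$, yields
\[
|\E^\Q f(Y_h)-P_hf(x)|\le M\Theta(h)\,h|v|^\eta[f]_1 .
\]
By \eqref{pinsker}, $|\E^\Q f(Y_h)-P_hf(x+v)|\le CN_h(v)\|f\|_0$. Adding the two bounds gives \eqref{shift}.
\end{proof}

\subsection{Second differences}
The error term in \eqref{shift} is of order $|v|^\eta$, so this inequality does not by itself give a Lipschitz bound. We obtain one by applying it to second differences, with $h$ depending on $|v|$.

For a closed subspace $E\subset H$, put
\[
[f]_E=\sup\{\|\delta_vf\|_0/|v|:\ v\in E,\ v\ne0\}.
\]
Let $H_\Lambda$ be the span of the $e_k$ with $\gamma_k\le\Lambda$. We call a pair $(E,\rho)$ \emph{admissible} in the following two cases:
\begin{itemize}
\item $E=H$ and $\rho(h)=h^\theta$;
\item $E=H_\Lambda$ and $\rho(h)=h^\vartheta\Lambda^{\vartheta-\theta}$, where $\Lambda\ge\gamma_1$ and $1/\alpha\le\vartheta\le\theta$.
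\end{itemize}
In both cases $e^{hA}E\subset E$ and, using \eqref{cost},
\begin{equation}\label{adm}
N_h(v)\le C|v|/\rho(h)\quad(v\in E),\qquad \rho(ch)\ge c^\theta\rho(h)\quad(0<c\le1).
\end{equation}

\begin{lemma}\label{l:main}
There is $C_1\ge1$ with the following property. Let $(E,\rho)$ be admissible, let $t>0$ satisfy $\Theta(t)\le3$, and let $R=\e\rho(t)$ with $0<\e<1$. Then, for $f\in\Lip$,
\begin{equation}\label{main}
[P_tf]_E\le\frac1R\sup_{|v|=R}\|\delta_vP_tf\|_0+C_1\e\sup_{t/2\le s\le t}[P_sf]_E+C_1tR^{\eta-1}\sup_{t/2\le s\le t}[P_sf]_1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $g\in\Lip$, $v\in E$ and $0<h\le t$. The function $\tilde g=\delta_{e^{hA}v}g$ satisfies $\|\tilde g\|_0\le|v|[g]_E$ and $[\tilde g]_1\le2[g]_1$. By \eqref{comm},
\[
\|\delta_v^2P_hg-\delta_vP_h\tilde g\|_0\le6Mh|v|^\eta[g]_1 .
\]
Applying \eqref{shift} to $\tilde g$ and using \eqref{adm}, we get
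\begin{equation}\label{second}
\|\delta_v^2P_hg\|_0\le C\frac{|v|^2}{\rho(h)}[g]_E+12Mh|v|^\eta[g]_1 .
\end{equation}

Now fix a unit vector $e\in E$, and put $u=P_tf$ and $r_n=2^{-n}R$. The identity $2\delta_v=\delta_{2v}-\delta_v^2$ gives
\[
\frac{\|\delta_{r_ne}u\|_0}{r_n}\le\frac{\|\delta_{r_{n-1}e}u\|_0}{r_{n-1}}+\frac{\|\delta^2_{r_ne}u\|_0}{2r_n},\qquad n\ge1 .
\]
Since $u$ is continuous and the integer multiples of the $r_n$ are dense in $\R$, it follows that
\begin{equation}\label{march}
\sup_{r>0}\frac{\|\delta_{re}u\|_0}{r}\le\frac{\|\delta_{Re}u\|_0}{R}+\sum_{n\ge1}\frac{\|\delta^2_{r_ne}u\|_0}{2r_n}.
\end{equation}
This is the classical Marchaud inequality.

By \eqref{W}, we can fix $\lambda$ with $1-\eta<\lambda<1/\theta$. We estimate the $n$th term of the series by \eqref{second}, with $h=h_n=2^{-\lambda n}t/2$ and $g=P_{t-h_n}f$. By \eqref{adm},
\[
\frac{r_n}{\rho(h_n)}\le2^\theta\e\,2^{-n(1-\lambda\theta)},\qquad h_nr_n^{\eta-1}\le tR^{\eta-1}2^{-n(\lambda-1+\eta)} .
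\]
Both sequences are summable, and \eqref{main} follows.
\end{proof}

\subsection{Estimates of the semigroup}

\begin{proposition}\label{p:grad}
There are $T_0\in(0,1]$ and $C$ such that, for $0<t\le T_0$, $f\in\Lip$ and every admissible pair $(E,\rho)$,
\begin{align}
[P_tf]_1&\le2[f]_1,\label{g1}\\
[P_tf]_1&\le Ct^{-\theta}\|f\|_0,\label{g2}\\
[P_tf]_1&\le Ct^{-\kappa}[f]_\eta,\label{g3}\\
[P_tf]_E&\le C\rho(t)^{\eta-1}[f]_\eta.\label{g4}
\end{align}
\end{proposition}

\begin{proof}
Choose first $\e$ and then $T_0\le1$ so that
\begin{equation}\label{choice}
2^\theta C_1\e=\tfrac16,\qquad 2^\theta(M+C_1)\,\e^{\eta-1}T_0^{1-\kappa}\le\tfrac16 .
\end{equation}
When $E=H$, we have $R=\e t^\theta$ and $tR^{\eta-1}=\e^{\eta-1}t^{1-\kappa}$.

\smallskip
\emph{Step 1.} Suppose that $T\le T_0$ and $\Theta(T)\le3$. Let $0<t\le T$ and $[f]_1\le1$. By \eqref{comm}, the first term on the right of \eqref{main} is at most $1+3MtR^{\eta-1}$. Taking $E=H$, we obtain
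\[
[P_tf]_1\le1+3C_1\e+3(M+C_1)\e^{\eta-1}t^{1-\kappa}\le2 .
\]
Thus $\Theta(T)\le3$ implies $\Theta(T)\le2$. As $\Theta$ is continuous and $\Theta(0)=1$, we conclude that $\Theta(T_0)\le2$. This proves \eqref{g1}, and Lemma~\ref{l:main} now applies for all $t\le T_0$.

\smallskip
\emph{Step 2.} The number $B=\sup_{t\le T_0}t^\theta[P_tf]_1$ is finite by \eqref{g1}. Multiplying \eqref{main}, with $E=H$, by $t^\theta$ and using \eqref{choice}, we find $B\le2\|f\|_0/\e+B/3$. This gives \eqref{g2}.

\smallskip
\emph{Step 3.} Let $[f]_\eta\le1$. For $r>0$, the function $f_r(x)=\inf_w\{f(x+w)+r^{\eta-1}|w|\}$ satisfies
\begin{equation}\label{inf}
[f_r]_1\le r^{\eta-1},\qquad [f_r]_\eta\le1,\qquad 0\le f-f_r\le r^\eta .
\end{equation}
Apply \eqref{g1} to $f_r$ and \eqref{g2} to $f-f_r$, with $r=t^\theta$. This gives \eqref{g3}. Taking $r=|v|$ instead, we obtain from \eqref{g1} and \eqref{inf} that
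\begin{equation}\label{hol}
\|\delta_vP_tf\|_0\le3|v|^\eta .
\end{equation}

\emph{Step 4.} Again let $[f]_\eta\le1$. The number $B'=\sup_{t\le T_0}\rho(t)^{1-\eta}[P_tf]_E$ is finite by \eqref{g1}. Multiply \eqref{main} by $\rho(t)^{1-\eta}$ and estimate its three terms by \eqref{hol}, \eqref{adm} and \eqref{g3}, respectively. The result is
\[
B'\le3\e^{\eta-1}+2^\theta C_1\e B'+C\e^{\eta-1}T_0^{1-\kappa}.
\]
In view of \eqref{choice}, this proves \eqref{g4}.
\end{proof}

\section{Proof of Theorem~\ref{t:weak}}\label{s:weak}

From now on $F$ is only H\"older continuous, and $M=[F]_\eta$. Let $\varphi_n$ be a smooth probability density on $\pi_nH$, supported in the ball of radius $1/n$, and put
\[
F^n(x)=\int F(\pi_nx+y)\varphi_n(y)\,dy .
\]
Then $F^n$ is Lipschitz, $\|F^n\|_0\le\|F\|_0$, $[F^n]_\eta\le M$, and
\begin{equation}\label{approx}
|F^n(x)-F(x)|\le M\big(|x-\pi_nx|+1/n\big)^\eta .
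\end{equation}
Let $P^n_t$ be the semigroup corresponding to $F^n$. Proposition~\ref{p:grad} holds for $P_t^n$ with constants independent of $n$.

\medskip
\emph{Step 1. Existence.} Write the solution with drift $F^n$ as $X^n_t=e^{tA}x+V^n_t+Z_A(t)$. Then
\[
|V^n_t|_{1/2}\le2\sqrt t\,\|F\|_0,\qquad |V^n_{t+h}-V^n_t|\le\sqrt h\,|V_t^n|_{1/2}+h\|F\|_0 .
\]
Since $\gamma_k\to\infty$, the paths of all $V^n$ lie in one compact subset of $C(\R_+;H)$. So the laws of $(V^n,z)$ are tight on $C(\R_+;H)\times D(\R_+;\R)^\N$. Let $(V,z)$ be distributed according to a limit point. The increments of $z$ after time $t$ are independent of $(V_s,z(s))_{s\le t}$, because this holds for each $n$ and $z$ has no fixed discontinuities.

For fixed $t$ and $m$, the functional
\[
\Psi_m(V,z)=1\wedge\Big|V_t-\int_0^te^{(t-s)A}F\big(e^{sA}x+V_s+\pi_mZ_A(s)\big)\,ds\Big|
\]
is continuous, since Skorokhod convergence implies locally bounded convergence almost everywhere. For each $s$ we have $X^n_s-\pi_nX^n_s\to0$ almost surely. Hence, by \eqref{approx},
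\[
\E\Psi_m(V,z)\le\limsup_n\E\Psi_m(V^n,z)\le\int_0^t\E\big[2\|F\|_0\wedge M|Z_A(s)-\pi_mZ_A(s)|^\eta\big]\,ds .
\]
Letting $m\to\infty$, we see that $X_t=e^{tA}x+V_t+Z_A(t)$ is a solution.

\medskip
\emph{Step 2. Uniqueness in law and Markov property.} Let $X$ be any solution. It solves the equation with drift $F^n$, perturbed by $g_s=(F-F^n)(X_s)$. By Lemma~\ref{l:pert} and \eqref{g1}, for $f\in\Lip$,
\[
\E\big|\E[f(X_t)\,|\,\FF_u]-P^n_{t-u}f(X_u)\big|\le2^{1+t/T_0}[f]_1\int_u^t\E|(F-F^n)(X_s)|\,ds .
\]
The right-hand side tends to $0$ by dominated convergence. Taking $u=0$ and $X_0=x$, we find that $P_t^n(x,\cdot)$ converges weakly to the law of $X_t$. This law is therefore the same for all solutions starting at $x$; we call it $P_t(x,\cdot)$. As $P^n_tf\to P_tf$ pointwise, the last display gives \eqref{markov} for $f\in\Lip$, and then for $f\in B_b(H)$ by a monotone class argument. The semigroup property and uniqueness in law follow.

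\medskip
\emph{Step 3. Gradient estimates.} Inequalities \eqref{g1}--\eqref{g4} pass to the pointwise limit $P_t$. The total variation distance can be computed with Lipschitz test functions, so \eqref{g2} extends to $f\in B_b(H)$. Writing $P_t=P_{T_0}P_{t-T_0}$ for $t>T_0$, we obtain \eqref{SF}.

By \eqref{inf}, inequalities \eqref{g3} and \eqref{g4} extend to all bounded $\eta$-H\"older functions. They also hold for $H$-valued functions, as one sees by taking scalar products with unit vectors. In particular, they hold for $f=F$.

\medskip
\emph{Step 4. Irreducibility.} Let $B(y,r)$ be an open ball, and let $a>0$ satisfy $a\|F\|_0\le r/2$. By \eqref{mild},
\begin{equation}\label{irr}
P_a(x,B(y,r))\ge\PP\big(|e^{aA}x+Z_A(a)-y|<r/2\big)>0,\qquad x\in H .
\end{equation}
Choosing $a\le t$ and using $P_t=P_{t-a}P_a$, we get $P_t(x,B(y,r))>0$ for every $t>0$. \qed

\section{Proof of Theorem~\ref{t:path}}\label{s:path}

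Two solutions on the same space are both Markov with respect to the common filtration. The conditional expectation of the difference of their drifts is therefore controlled by the gradient of $P_tF$. An orthogonality argument turns this into a bound in $L^2$, provided the singularity of the gradient is milder than $t^{-1/2}$. The singularity $t^{-\kappa}$ in \eqref{g3} may be worse, so we first trade part of it for regularity in space.

\medskip
\emph{Step 1. A gradient estimate in a stronger norm.} Condition \eqref{S} says that $\kappa<1$ and $(1-\eta)/\alpha<1/2$. Also $(1-\eta)/\alpha\le\kappa$. Hence there are $b$ and $\sigma$ with
\[
\frac{1-\eta}\alpha\le b\le\kappa,\qquad b<\frac12,\qquad \kappa-b<\sigma<\frac12 .
\]
Indeed, take $b=\kappa$ if $\kappa<1/2$, and $b$ slightly below $1/2$ otherwise. Inequality \eqref{g4} with $\vartheta=b/(1-\eta)$ gives $[P_tF]_{H_\Lambda}\le Ct^{-b}\Lambda^{\kappa-b}$.

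Decompose $v=\sum_{j\ge0}v^{(j)}$, where $v^{(j)}$ contains the modes with $2^j\gamma_1\le\gamma_k<2^{j+1}\gamma_1$. Then $|v^{(j)}|\le(2^j\gamma_1)^{-\sigma}|v|_\sigma$. Adding the $v^{(j)}$ one at a time and using the continuity of $P_tF$, we get
\begin{equation}\label{key}
\|\delta_vP_tF\|_0\le Ct^{-b}\sum_{j\ge0}2^{j(\kappa-b-\sigma)}|v|_\sigma\le Ct^{-b}|v|_\sigma,\qquad 0<t\le T_0 .
\end{equation}

\medskip
\emph{Step 2. Dyadic decomposition.} Let $X$ and $Y$ be solutions on the same filtered space with the same noise. Write $\|\cdot\|$ for the norm of $L^2(\Omega;H)$, and assume that $d_0=\|X_0-Y_0\|<\infty$. Put
\[
G_r=F(X_r)-F(Y_r),\qquad D_t=e^{tA}(X_0-Y_0)+\int_0^te^{(t-r)A}G_r\,dr ,
\]
so that $D_t=X_t-Y_t$ almost surely. Let $T\le T_0$. Since $F$ is bounded,
\[
B:=\sup_{0<t\le T}t^\sigma\|(-A)^\sigma D_t\|\le d_0+4\|F\|_0<\infty .
\]
By \eqref{markov},
\begin{equation}\label{cond}
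\E[G_r\,|\,\FF_u]=P_{r-u}F(X_u)-P_{r-u}F(Y_u),\qquad u\le r .
\end{equation}

Fix $t\in(0,T]$. For $n\ge0$ and $0<r<t$, set
\[
h_n=2^{-n}t,\qquad G^n_r=\E[G_r\,|\,\FF_{(r-h_n)^+}],
\]
using the jointly measurable version given by \eqref{cond}. From \eqref{g3} and \eqref{key},
\begin{equation}\label{Gn}
\|G^0_r\|\le Cr^{-\kappa}d_0,\qquad \|G_r^n\|\le CB\,h_n^{-b}(r-h_n)^{-\sigma}\quad\text{for }r>h_n .
\end{equation}

We also have $\|G_r^n-G_r\|\to0$ for each $r$. Indeed, $X_r-e^{hA}X_{r-h}\to0$ in probability as $h\to0$, by \eqref{mild} and \eqref{mom}, and the same holds for $Y$. So the $\FF_{r-h}$-measurable variables $F(e^{hA}X_{r-h})-F(e^{hA}Y_{r-h})$ converge to $G_r$ in $L^2$. The conditional expectation approximates $G_r$ at least as well.

For $n\ge1$, put $\Delta^n_r=G^n_r-G^{n-1}_r$. This vanishes for $r\le h_n$. For $r>h_n$ it is $\FF_{r-h_n}$-measurable, its conditional expectation given $\FF_{(r-2h_n)^+}$ is zero, and $\|\Delta_r^n\|\le\|G^n_r\|$. Consequently, for deterministic bounded operators $L$ and $L'$,
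\begin{equation}\label{orth}
\E\langle L\Delta^n_r,L'\Delta^n_{r'}\rangle=0\qquad\text{if }|r-r'|\ge h_n .
\end{equation}

\medskip
\emph{Step 3. The mean square estimate.} Let $\sigma'\in\{0,\sigma\}$ and $L_r=(-A)^{\sigma'}e^{(t-r)A}$. This operator has norm at most $(t-r)^{-\sigma'}$. By \eqref{orth} and \eqref{Gn}, for $n\ge1$,
\begin{align*}
\Big\|\int_0^tL_r\Delta^n_r\,dr\Big\|^2&\le2h_n\int_0^t\|L_r\Delta^n_r\|^2\,dr\\
&\le CB^2h_n^{1-2b}\int_{h_n}^t(t-r)^{-2\sigma'}(r-h_n)^{-2\sigma}\,dr\\
&\le CB^2h_n^{1-2b}\,t^{1-2\sigma-2\sigma'} .
\end{align*}
In the last line we used $\sigma<1/2$ and $t/2\le t-h_n\le t$. Since $b<1/2$, the square roots of these bounds are summable in $n$. Furthermore, $\kappa<1$ and $t\le1$ give
\[
\Big\|\int_0^tL_rG^0_r\,dr\Big\|\le Cd_0\int_0^t(t-r)^{-\sigma'}r^{-\kappa}\,dr\le Cd_0\,t^{-\sigma'} .
\]
By dominated convergence, $\int_0^tL_rG^n_r\,dr\to\int_0^tL_rG_r\,dr$ in $L^2$. Altogether,
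\begin{equation}\label{close}
t^{\sigma'}\|(-A)^{\sigma'}D_t\|\le Cd_0+CB\,t^{1-b-\sigma},\qquad 0<t\le T,
\end{equation}
with $C$ independent of $T$.

Note that $1-b-\sigma>0$. Choose $T$ with $CT^{1-b-\sigma}\le1/2$. Then \eqref{close} with $\sigma'=\sigma$ gives $B\le2Cd_0$, and \eqref{close} with $\sigma'=0$ gives $\|D_t\|\le2Cd_0$ for $t\le T$. The processes $X_{T+\cdot}$ and $Y_{T+\cdot}$ are solutions for the shifted noise and filtration, so the estimate can be iterated. We obtain
\[
\|X_t-Y_t\|\le Ce^{Ct}\|X_0-Y_0\|,\qquad t\ge0 .
\]
This proves pathwise uniqueness and \eqref{L2}.

\medskip
\emph{Step 4. Strong existence.} Let $V^n$ be as in Step~1 of Section~\ref{s:weak}, all driven by the same noise. Given two subsequences $(n_i)$ and $(m_i)$, the argument of that step applies to the triples $(V^{n_i},V^{m_i},z)$. Their laws are tight, and every limit point $(V,V',z)$ yields two solutions on one filtered space. By pathwise uniqueness, $V=V'$.

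By \cite[Lemma 1.1]{GK}, a sequence of random elements of a Polish space converges in probability if every pair of its subsequences has a further subsequence whose joint laws converge to a law on the diagonal. Thus $V^n$ converges in probability. Its limit $V$ is adapted to the completed filtration of $z$, and $e^{tA}x+V_t+Z_A(t)$ is a strong solution. \qed

\section{Proof of Theorem~\ref{t:mix} by Harris' theorem}\label{s:mix}

Once Theorem~\ref{t:weak} is available, we can follow the first of the two approaches in~\cite{PSXZ}. We use Harris' theorem in the following form; see \cite[Theorem 2.10]{PSXZ} and \cite{Ha}.

\begin{theorem}[Harris]
Let $P_t$ be a Markov semigroup on a Polish space, let $V\ge0$ be measurable, and let $T>0$. Suppose that
\begin{itemize}
\item[(i)] $P_TV\le\gamma V+K$ for some $\gamma<1$ and $K<\infty$;
\item[(ii)] $\sup\{\|P_T(x,\cdot)-P_T(y,\cdot)\|_\TV:\ V(x)+V(y)\le R\}<1$ for each $R>0$.
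\end{itemize}
Then, for some $T'>0$, the map $P^*_{T'}$ is a strict contraction on probability measures for the distance $\int(1+V)\,d|\nu_1-\nu_2|$.
\end{theorem}

Take $V(x)=|x|^p$. We have $|X_t|\le e^{-\gamma_1t}|x|+\|F\|_0/\gamma_1+|Z_A(t)|$, so \eqref{mom} gives
\begin{equation}\label{lyap}
P_tV\le3e^{-p\gamma_1t}V+K,\qquad t\ge0 .
\end{equation}
Hence (i) holds for a large $T\ge2$.

To check (ii), use \eqref{SF} to choose $r>0$ such that $\|P_1(x,\cdot)-P_1(y,\cdot)\|_\TV\le1/2$ for $x,y\in B(0,r)$. Let $a\in(0,1]$ satisfy $a\|F\|_0\le r/2$. The function $w\mapsto\PP(|w+Z_A(a)|<r/2)$ is positive and lower semicontinuous, and the operator $e^{aA}$ is compact. By \eqref{irr}, there is therefore $\delta>0$ such that $P_a(x,B(0,r))\ge\delta$ whenever $V(x)\le R$. If $V(x)+V(y)\le R$, then
\begin{align*}
\|P_{a+1}(x,\cdot)-P_{a+1}(y,\cdot)\|_\TV&\le\iint\|P_1(x',\cdot)-P_1(y',\cdot)\|_\TV\,P_a(x,dx')P_a(y,dy')\\
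&\le1-\delta^2/2 .
\end{align*}
The total variation distance does not increase with time, so (ii) follows.

The probability measures with finite $p$th moment form a complete metric space for the weighted distance, and by \eqref{lyap} each $P_t^*$ maps this space into itself. Hence $P^*_{T'}$ has a unique fixed point $\mu$ there. As $P_t^*\mu$ is also a fixed point, $\mu$ is invariant. The contraction property gives the asserted estimate at the times $nT'$, and monotonicity in $t$ gives it at all times. In particular, $P_t(x,\cdot)\to\mu$ for every $x$. So $\mu$ is the only invariant probability measure, and it does not depend on $p$. \qed

\section{Proof of Theorem~\ref{t:opt}}\label{s:opt}

In this section $p=\alpha/2$ and $\phi(s)=\max\{-1,\min\{2s,1\}\}$. We use the following elementary bound. If $a_j>0$ and $\sup_ja_{j+1}/a_j<1$, then
\begin{equation}\label{geo}
\sum_ja_j^\eta\min\{1,r/a_j\}\le Cr^\eta,\qquad r>0 .
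\end{equation}

\subsection{Failure of uniqueness: proof of (i)}
We build a chain of modes in which each mode follows the sign of the next, faster one. A sign prescribed at infinite frequency then reaches the low modes. The noise corrupts each mode during a small fraction of the time, but the preceding mode averages these errors out.

Bounded H\"older classes are nested, so it suffices to treat $\eta=1-1/\theta>0$.

\medskip
\emph{Step 1. The drift.} The constants $q\ge2$ and $K\ge1$ will be fixed in Step~4. By \eqref{reg}, there are indices $k_1<k_2<\cdots$ such that $\lambda_j=\gamma_{k_j}$ satisfies $q\le\lambda_{j+1}/\lambda_j\le qq_0$. Put
\[
a_j=K\lambda_j^{-\theta},\qquad F(x)=\sum_{j\ge1}\lambda_ja_j\,\phi\big(x_{k_{j+1}}/a_{j+1}\big)\,e_{k_j}.
\]
We have $\lambda_ja_j=K\lambda_j^{-\theta\eta}\le Ca_{j+1}^\eta$. So $F$ is bounded and, by \eqref{geo}, $\eta$-H\"older.

\medskip
\emph{Step 2. Extremal solutions.} We treat two cases together. In the \emph{initial value case}, $t_0=0$ and $U(t)=e^{tA}x+Z_A(t)$. In the \emph{stationary case}, $t_0=-\infty$, the noise is two-sided, and $U(t)=\int_{-\infty}^te^{(t-s)A}\,dZ_s$. Put $\xi_j=U_{k_j}/a_j$. The process $X=U+\sum_ja_jw_je_{k_j}$ is a solution if the $w_j$ are adapted and
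\begin{equation}\label{chain}
w_j(t)=\int_{t_0}^t\lambda_je^{-\lambda_j(t-s)}\phi\big(w_{j+1}(s)+\xi_{j+1}(s)\big)\,ds,\qquad j\ge1 .
\end{equation}

Let $w^{\pm,0}_j\equiv\pm1$, and define $w^{\pm,n+1}$ by inserting $w^{\pm,n}$ in the right-hand side of \eqref{chain}. The function $\phi$ is nondecreasing and $|\phi|\le1$. Hence $w^{+,n}_j$ decreases in $n$, $w^{-,n}_j$ increases in $n$, and $-1\le w_j^{-,n}\le w_j^{+,n}\le1$. The limits $w^\pm$ solve \eqref{chain} and define solutions $X^\pm$. These are strong in the first case and stationary in the second.

We have $X^+_t\ge X^-_t$ in every coordinate, and two ordered real random variables with the same law coincide almost surely. So it is enough to find, for each $t>0$, an index $j$ such that
\begin{equation}\label{goal}
\PP\big(w^+_j(t)\ge3/4,\ w_j^-(t)\le-3/4\big)>0 .
\end{equation}

\medskip
\emph{Step 3. Error indicators.} Define processes with values in $\{0,1\}$ by $I^0_j\equiv0$ and
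\begin{gather*}
J^n_j(t)=\max\big\{I^n_j(t),\,1_{\{|\xi_j(t)|>1/4\}}\big\},\\
I^{n+1}_j(t)=1\quad\Longleftrightarrow\quad\lambda_j\int_{t-3/\lambda_j}^tJ^n_{j+1}(s)\,ds>\frac1{16}.
\end{gather*}
Since $q\ge2$, the variables $I^n_j(t)$ and $J^n_j(t)$ depend only on the $\xi_i(s)$ with $i\ge j$ and $t-6/\lambda_j\le s\le t$. They are thus defined for $t\ge t_0+6/\lambda_j$. We claim that, for such $t$,
\begin{equation}\label{claim}
I^n_j(t)=0\quad\Longrightarrow\quad w^{+,n}_j(t)\ge3/4\ \text{ and }\ w^{-,n}_j(t)\le-3/4 .
\end{equation}
This is clear for $n=0$. If it holds for $n$, then $\phi(w^{\pm,n}_{j+1}(s)+\xi_{j+1}(s))=\pm1$ whenever $J^n_{j+1}(s)=0$. So $I_j^{n+1}(t)=0$ implies
\[
|w_j^{\pm,n+1}(t)\mp1|\le2e^{-3}+\frac2{16}<\frac14,
\]
and the claim follows by induction.

\medskip
\emph{Step 4. The stationary case.} The density of $z_k(1)$ has an integrable derivative. Also $s_k(\tau)\ge c\gamma_k^{-\theta}$ when $\gamma_k\tau\ge1$, by (A4). Start the linear equation from two points $y$ and $y'$, and let $\tau\ge1/\lambda_j$. The joint laws at time $\tau$ of the modes $(k_i)_{i\ge j}$ are product measures, and so they differ in total variation by at most
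\begin{equation}\label{tv}
\sum_{i\ge j}\min\big\{1,\,Ce^{-\lambda_i\tau}\lambda_i^\theta|y_{k_i}-y'_{k_i}|\big\}\le C\sum_{i\ge j}e^{-p\lambda_i\tau}\big(\lambda_i^\theta|y_{k_i}-y'_{k_i}|\big)^p .
\end{equation}

For the stationary process, \eqref{reg} gives $\sup_k\E|\gamma_k^\theta U_k(t)|^p<\infty$. If $y$ and $y'$ are independent and have the stationary law, the expectation of \eqref{tv} is therefore at most $Ce^{-p\lambda_j\tau}$. For $s'-s\ge7/\lambda_j$, apply this with $\tau=s'-s-6/\lambda_j$ and use the Markov property of $(U_{k_i})_{i\ge j}$. We obtain
\[
\big|{\rm Cov}\big(J^n_j(s),J^n_j(s')\big)\big|\le Ce^{-p\lambda_j|s-s'|}.
\]
After enlarging $C$, this holds for all $s,s'$. The constant does not depend on $j,n,q,K$. Integrating, we find $C_2$, also independent of $j,n,q,K$, such that
\[
{\rm Var}\Big(\lambda_j\int_{t-3/\lambda_j}^tJ^n_{j+1}(s)\,ds\Big)\le C_2\frac{\lambda_j}{\lambda_{j+1}}\le\frac{C_2}q .
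\]

Now fix $q$ and $K$ so large that
\[
\frac{32^2C_2}q\le\frac1{192},\qquad \sup_j\PP\big(|\xi_j(t)|>1/4\big)\le\frac1{192}.
\]
We show by induction on $n$ that $\E I^n_j(t)\le1/192$ for all $j$ and $t$. This is trivial for $n=0$. If it holds for $n$, then $\E J^n_{j+1}(s)\le1/96$, so the integral defining $I^{n+1}_j(t)$ has mean at most $1/32$. Chebyshev's inequality gives $\E I_j^{n+1}(t)\le32^2C_2/q\le1/192$.

The events on the right of \eqref{claim} decrease in $n$, and their intersection is the event in \eqref{goal}. Hence that event has probability at least $191/192$, for every $j$.

\medskip
\emph{Step 5. The initial value case.} Fix $x\in H$ and $t>0$. Apply \eqref{tv} with $\tau=t/2$, $y=x$, and $y'$ distributed according to the stationary law. The expectation of \eqref{tv} tends to $0$ as $j\to\infty$. For large $j$, the law of $(\xi_i(s))_{i\ge j,\,s\ge t/2}$ is therefore within total variation distance $1/2$ of its law in the stationary case, and $6/\lambda_j\le t/2$. For such $j$ and all $n$,
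\[
\PP(I_j^n(t)=0)\ge\frac{191}{192}-\frac12 .
\]
Together with \eqref{claim}, this gives \eqref{goal}. \qed

\subsection{Failure of mixing: proof of (ii)}
Here each block of modes stores a sign by majority vote. Put
\[
\delta=p\Big(\theta-\frac1{1-\eta}\Big)>0,
\]
and fix an integer $m$ with $\delta(m+1)>1$. Choose disjoint blocks $B_j=\{k_j,\dots,k_j+2m\}$ such that $\lambda_j=\gamma_{k_j}$ satisfies $\lambda_{j+1}\ge2\lambda_j$. Let $a_j=\lambda_j^{-1/(1-\eta)}$ and
\[
g_j(x)=\phi\Big(\sum_{l\in B_j}\phi(x_l/a_j)\Big),\qquad F(x)=\sum_jg_j(x)\,a_j\sum_{k\in B_j}\gamma_ke_k .
\]
For $k\in B_j$ we have $\gamma_ka_j\le q_0^{2m}a_j^\eta$. By \eqref{geo}, $F$ is bounded and $\eta$-H\"older. The equation splits into finite-dimensional systems with Lipschitz drifts, and the contribution of $F$ to a coordinate in $B_j$ is at most $a_j$. So there is a pathwise unique strong solution from every point.

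Let $X^\pm$ start at $x^\pm=\pm\sum_ja_j\sum_{k\in B_j}e_k$, and fix $t>0$. Call the block $B_j$ \emph{good} if, at every time $s\le t$, at least $m+1$ of the numbers $|Z_{A,k}(s)|$, $k\in B_j$, are at most $a_j/2$. In a good block, the functions $\pm a_j+Z_{A,k}(s)$ solve the system on $[0,t]$, with $g_j=\pm1$ along them. Thus $g_j(X^\pm_t)=\pm1$.

On an interval $[u,u+1/\lambda_j]$, integration by parts gives
\[
\sup_s|Z_{A,k}(s)|\le|Z_{A,k}(u)|+2\beta_k\sup_s|z_k(s)-z_k(u)| .
\]
For $k\in B_j$, the $p$th moment of the right-hand side is at most $C\lambda_j^{-\theta p}$, by scaling and \eqref{reg}. So the left-hand side exceeds $a_j/2$ with probability at most $C\lambda_j^{-\delta}$. Cover $[0,t]$ by at most $1+t\lambda_j$ such intervals. By the independence of the modes,
\[
\PP(B_j\text{ is not good})\le C(1+t\lambda_j)\,\lambda_j^{-\delta(m+1)} .
\]
This is summable in $j$. By the Borel--Cantelli lemma, $X_t^\pm$ belongs almost surely to the Borel set
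\[
\Gamma^\pm=\{x\in H:\ g_j(x)=\pm1\text{ for all large }j\}.
\]
The sets $\Gamma^+$ and $\Gamma^-$ are disjoint, which completes the proof. \qed

\end{document}
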